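\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mso}{{\sc mso}\xspace}
\newcommand{\msonab}{{\sc mso}+$\nabla$\xspace}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\pt}{\mathsf{pt}}
\newcommand{\mass}{\mathsf{mass}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\RR}{\mathcal R}

\title{Borel \msonab is decidable on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monadic second-order logic with the quantifier $\nabla$, which says ``almost surely'', is undecidable over the full binary tree. We show that it becomes decidable when the ancestor order is replaced by the left-to-right order, even if one adds quantifiers over Borel sets of branches and over all finite Borel measures. More precisely, we decide the theory of the real line with its order, its Borel sets, its finite Borel measures, the relation $\mu(X)=0$, and a constant for Lebesgue measure. The quantifiers can be nested without restriction. The case without measures is Manthe's theorem, conjectured by Shelah, and we obtain a new proof of it.
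\end{abstract}

\section{Introduction}

Verification has long dealt with statements of the form ``almost surely $\varphi$''. They can be decided for linear temporal logic on Markov chains~\cite{vardi}, and they lead to branching time logics with decidable satisfiability~\cite{ls}. In the absence of probability, results of this kind follow from one theorem, namely Rabin's theorem on monadic second-order logic (\mso) over the binary tree~\cite{rabin}. One would therefore like to have a monadic logic which has ``almost surely'' among its quantifiers and is still decidable.

The natural attempts fail. Michalewski and Mio~\cite{mm} showed that a quantifier over random sets of positions leads to undecidability, already for $\omega$-words. They proposed a quantifier $\nabla$ over random branches of the tree instead. The resulting logic \msonab was proved undecidable by Boja\'nczyk, Kelmendi and Skrzypczak~\cite{bks}, and independently by Berthon et al.~\cite{berthon}. The known positive results limit the interaction between probability and set quantifiers. Either the quantified sets are finite or thin~\cite{thin,zero}, or probability is used only once, outside the whole formula~\cite{nps}.

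Can any quantifier be added to \mso without losing decidability? This question closes~\cite{bks}. For $\omega$-words the answer is essentially no, since adding any non-regular language with a neutral letter gives an undecidable logic~\cite{bksz}. On trees, the quantifiers based on the Rabin--Mostowski index also lead to undecidability~\cite{knps}.

There is a third classical domain for \mso, the real line. With quantification over arbitrary sets its theory is undecidable~\cite{shelah,gs}. Rabin proved decidability for $F_\sigma$ sets~\cite{rabin}. Shelah conjectured decidability for Borel sets~\cite[Conjecture~7B]{shelah}, and this was proved by Manthe~\cite{manthe}. (The corresponding logic on the tree is studied in~\cite{bcmp}.) Borel \mso on the line can speak about Baire category, but it cannot tell whether a set has measure zero.

This paper proves that Borel \mso on the line stays decidable after adding $\nabla$, and even after adding quantifiers over all finite Borel measures. The question from~\cite{bks} thus has a positive answer for words indexed by the reals, and the quantifier that works is $\nabla$ itself. On the tree, the result says that \msonab is decidable once the ancestor order is replaced by the left-to-right order. To our knowledge, this is the first decidable logic in which $\nabla$ and quantifiers over arbitrary sets of nodes nest freely. It does not contain the results on branching time logics, which need the ancestor order.

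The outline of the proof is due to Shelah~\cite{shelah}, who reduced the theory of the line to labellings that look the same in every interval. From Manthe~\cite{manthe} we take the idea of describing such a labelling by its comeagre label and its nested Cantor subsets, and of building labellings as dense sums of Cantor sets. Our descriptions, called patterns, are positive formulas which also record measure. They resemble the labelled trees used to classify Borel partitions~\cite{selivanov}. The main new step is Lemma~\ref{lem:avoid}, which computes the obstructions to relabelling a word so that given patterns are avoided. It replaces the separation games of~\cite{manthe} by a covering theorem of Solecki~\cite{solecki} and an induction in the style of Zielonka~\cite{zielonka}. We use neither Rabin's theorem nor Manthe's.

\section{The logic}

We work in the interval $(0,1)$, which is order isomorphic to $\mathbb R$ by a map that preserves null sets. The logic has three types of variables
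\[
\underbrace{x,y,\ldots}_{\text{points}}\qquad
\underbrace{X,Y,\ldots}_{\text{Borel sets}}\qquad
\underbrace{\mu,\nu,\ldots}_{\text{finite Borel measures}}
\]
and each of them can be quantified. The atomic formulas are
\[
x<y\qquad x\in X\qquad \mu(X)=0 .
\]
There are two constants: the Lebesgue measure $\lambda$ and the set $D$ of dyadic rationals. We call this logic \emph{Borel \mso with measures}. The quantifier $\nabla x.\,\varphi(x)$ is an abbreviation for
\[
\exists X.\ \lambda(X)=0\ \wedge\ \forall x.\ (x\notin X\Rightarrow\varphi(x)).
\]

\begin{example}
Being closed, countable, $F_\sigma$ or meagre is definable without measures~\cite{manthe}. With measures we can also define supports, atoms, singularity, and absolute continuity:
\[
\forall X.\ \mu(X)=0\Rightarrow\nu(X)=0 .
\]
So the following is a sentence of the logic: for every atomless measure of full support, some set is null and meagre, but is not contained in any null $F_\sigma$ set.
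\end{example}

\begin{example}\label{ex:strict}
The quantifier $\nabla$ adds expressive power. Take two Cantor sets disjoint from $D$, of which exactly one is null. They are order isomorphic. The isomorphism extends, one complementary interval at a time, to an automorphism of $(0,1)$ that preserves the order and the set $D$. Hence no formula without $\lambda$ defines the null sets.
\end{example}

\begin{example}\label{ex:tree}
Order the nodes and branches of the full binary tree from left to right, so that a node $w$ comes after all extensions of $w0$ and before all extensions of $w1$. Map each branch to the number it represents in binary, and each node $w$ to $0.w1$. This map onto $[0,1]$ is monotone and sends the coin-tossing measure to $\lambda$. It is one-to-one, except that each point of $D$ has three preimages:
\[
w01^\omega\ <\ w\ <\ w10^\omega .
\]
A Borel set of nodes and branches is therefore described by three Borel subsets of $(0,1)$ and two bits for the extreme branches. Measures are described in the same way. Note that every set of nodes is Borel.
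\end{example}

\section{Decidability}\label{sec:dec}

Our main result is the following.

\begin{theorem}\label{thm:main}
There is an algorithm which decides whether a given sentence of Borel \mso with measures is true in $(0,1)$.
\end{theorem}

By Example~\ref{ex:tree}, it has this consequence.

\begin{corollary}
Consider the nodes and branches of the full binary tree with the left-to-right order. The logic with $\nabla$ and with quantifiers over nodes, sets of nodes, branches, Borel sets of branches and finite Borel measures is decidable over this structure.
\end{corollary}

The main ingredient of the proof is a finite invariant of labellings, called the profile, for which the effect of one quantifier can be computed. We now define it.

A \emph{perfect set} is a nonempty compact subset of $\mathbb R$ without isolated points. It is a \emph{Cantor set} if it contains no interval. A \emph{portion} of a set is its intersection with an open interval, provided that this is nonempty. A point $x$ is a \emph{left limit} of $Z$ if it is a limit of points of $Z$ smaller than $x$. \emph{Right limits} are defined symmetrically, and a \emph{two-sided limit} is both. All but countably many points of $Z$ are two-sided limits of $Z$. We use the basic facts about Borel sets, category and measure freely, see~\cite{kechris}.

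A \emph{word} over a finite alphabet consists of a bounded Borel set of reals, called its domain, a Borel labelling of the domain, and a finite atomless Borel measure on it, possibly zero. Only the null sets of the measure matter. In particular, countably many measures can be added after rescaling them. A perfect set is \emph{fat} if all its portions have positive measure. Every set of positive measure contains a fat Cantor set: remove the rationals, take a compact subset of positive measure, and pass to its support.

A \emph{projection} is a map $\pi\colon\Gamma\to\Sigma$ between alphabets, together with a partition of $\Gamma$ into \emph{old} and \emph{new} letters. A word $v$ is a \emph{lift} of a word $u$ if it has the same domain, its labels project to those of $u$, and the measure of $u$ has the same null sets as the restriction of the measure of $v$ to the positions with old letters. Thus a lift refines the labels, and it may put additional measure on a set that used to be null.

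\begin{definition}[Patterns]
Patterns are given by the grammar
\[
\varphi ::= \pt(a,L,R)\mid \mass(a)\mid \exists Z(a;\varphi_1,\ldots,\varphi_m),
\]
where $a$ is a letter, $Z$ is a variable, $L$ and $R$ are finite sets of variables, and $m\ge0$. Fix a word and a Borel subset $K$ of its domain, and let each free variable denote a perfect set that contains $K$. Then:
\begin{itemize}
\item the \emph{point pattern} $\pt(a,L,R)$ holds in $K$ if some $x\in K$ with label $a$ is a left limit of all sets in $L$ and a right limit of all sets in $R$;
\item $\mass(a)$ holds in $K$ if the positions of $K$ with label $a$ have positive measure;
\item $\exists Z(a;\varphi_1,\ldots,\varphi_m)$ holds in $K$ if there is a perfect set $Z\subseteq K$, called a \emph{witness}, such that $a$ is comeagre in $Z$ and each $\varphi_i$ holds in every portion of~$Z$.
\end{itemize}
If $K$ is not mentioned, it is the whole domain. A word \emph{avoids} a set of patterns if none of them holds. The \emph{depth} of a pattern is the nesting depth of its quantifiers.
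\end{definition}

Three properties are immediate, the last one by the Baire property of Borel sets.
\begin{itemize}
\item[(P1)] A pattern remains true if we enlarge $K$, the values of the variables, or the measure.
\item[(P2)] If $U$ is an open interval, then truth in $K\cap U$ depends only on what happens inside $U$. Hence the closure of a portion of a witness is again a witness. Passing to such a closure is called \emph{shrinking}.
\item[(P3)] Given finitely many patterns, every perfect set or interval has a portion in which one letter is comeagre, and in which each of the patterns holds in all portions or in none.
\end{itemize}

Consider a pattern without free variables, and a point pattern in it which lies below the quantifiers $\exists Z_1,\ldots,\exists Z_j$, listed from the outermost. We write this point pattern as $\pt(a,l,r)$ if
\[
L=\set{Z_1,\ldots,Z_l},\qquad R=\set{Z_1,\ldots,Z_r}.
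\]
The whole pattern is \emph{normal} if each of its point patterns has this form, with $\max(l,r)=j$. Up to renaming variables and repeating subpatterns, there are finitely many normal patterns of each depth.

Every pattern without free variables is effectively equivalent to a finite disjunction of normal patterns of the same depth. Indeed, the witnesses satisfy $Z_1\supseteq\cdots\supseteq Z_j$, so $L$ and $R$ can be closed towards the outer variables. Every point of $Z_j$ is a left or a right limit of $Z_j$, which gives two alternatives for each point pattern. Disjunctions move out of quantifiers by (P2) and (P3).

\begin{definition}[Profiles]
A word on an open interval is \emph{$n$-uniform} if some letter $c$ is comeagre in it, and each normal pattern of depth at most $n$ holds in all open subintervals or in none. Its \emph{$n$-profile} is the pair $(c,S)$, where $S$ is the set of normal patterns of depth at most $n$ that hold.
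\end{definition}

We need one more operation. Fix a projection $\pi\colon\Gamma\to\Sigma$ and a finite set $G$ of \emph{gap letters}, disjoint from $\Gamma$. Each gap letter has a \emph{left end} and a \emph{right end}, which are letters of $\Sigma$. Let $u$ be a word over $\Sigma$ on an open interval. A \emph{contraction} of $u$ is obtained as follows. Choose a family, possibly empty, of pairwise disjoint intervals $[x,y]$ with $x<y$ in the domain. Collapse each of them to one position, forget the measure that it carried, and label it by a gap letter with ends $u(x)$ and $u(y)$. Lift the remaining positions along $\pi$. The resulting order is dense, complete, separable and without endpoints, so a contraction is again a word on an open interval.

The next theorem is the technical core of the paper.

\begin{theorem}\label{thm:transfer}
Given $\pi$, $G$ and $n$, one can compute a number $N$ and a function $T$ with the following property. If $u$ is an $N$-uniform word with $N$-profile $\Pi$, then $T(\Pi)$ is the set of $n$-profiles of the $n$-uniform contractions of $u$.
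\end{theorem}

To obtain a given profile, one has to avoid some patterns and to realise the others. These two tasks are treated in Sections~\ref{sec:avoid} and~\ref{sec:realise}. In Section~\ref{sec:reduce} we deduce Theorem~\ref{thm:main}.

\section{Avoiding patterns}\label{sec:avoid}

We will assemble words from countably many compact sets. The following lemma tells us where a pattern in such a word can come from.

\begin{lemma}\label{lem:glue}
Let $K_1,K_2,\ldots$ be compact subsets of the domain of a word $v$, and assume that the \emph{rest} of the domain is null. Let $v_i$ be a word on $K_i$ which has the same labels and null sets as $v$ on $K_i\setminus\bigcup_{j<i}K_j$. If $\varphi$ holds in $v$, then
\begin{itemize}
\item[(a)] $\varphi$ holds in some $v_i$; or
\item[(b)] $\varphi=\pt(b,L,R)$ and $b$ occurs in the rest; or
\item[(c)] $\varphi=\exists Z(b;\ldots)$ and $b$ occurs in the rest.
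\end{itemize}
\end{lemma}
\begin{proof}
This is clear for point patterns, and for $\mass(b)$ it is countable additivity. Let $Z$ be a witness of $\exists Z(b;\ldots)$. If the rest is comeagre in $Z$, then (c) holds. Otherwise some $K_i$ contains a portion of $Z$. Take the least such $i$. The earlier sets are closed and nowhere dense in $Z$, so we can shrink $Z$ to a subset of $K_i\setminus\bigcup_{j<i}K_j$. It is then a witness in $v_i$.
\end{proof}

A pattern is \emph{$b$-pure} if $b$ is the only letter in it.

\begin{lemma}\label{lem:pure}
In a set where all labels are $b$, only $b$-pure patterns hold. If the set is fat, then every $b$-pure pattern holds in each of its portions.
\end{lemma}
\begin{proof}
Both statements follow by induction on the pattern. For the second one, use two-sided limits of the fat set for point patterns, and closures of portions as witnesses.
\end{proof}

We use one result from descriptive set theory that goes beyond the basic facts.

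\begin{theorem}[Solecki~\cite{solecki}]\label{thm:solecki}
Let $\mathcal I$ be a family of closed subsets of a Polish space, and let $A$ be an analytic set. If $A$ cannot be covered by countably many members of $\mathcal I$, then $A$ has a $G_\delta$ subset which cannot be covered in this way.
\end{theorem}

A \emph{relabelling} of $u$ along $\pi\colon\Gamma\to\Sigma$ is a word with the same domain and the same measure, whose labels project to those of $u$.

\begin{lemma}\label{lem:avoid}
Given a finite set $F$ of patterns over $\Gamma$, one can compute a finite set $F^\pi$ of patterns over $\Sigma$, without additional free variables, with the following property. For every word $u$ on a compact set $K$ and all values of the free variables,
\[
\text{some relabelling of $u$ avoids $F$}\iff\text{$u$ avoids $F^\pi$}.
\]
\end{lemma}
\begin{proof}
We use induction on the total number of quantifiers in $F$. Call $b\in\Gamma$ \emph{usable} if no member of $F$ has the form $\pt(b,L,R)$. Call it \emph{harmless} if, in addition, no member has the form $\exists Z(b;\ldots)$. A letter of $\Sigma$ is \emph{hard} if it has no harmless preimage.

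A \emph{$b$-reduct} of $F$ is obtained by replacing each member $\exists Z(b;\varphi_1,\ldots,\varphi_m)$ by one of the patterns $\varphi_i$. We use the same fresh variable $Z$ for all these members. (If one of them has $m=0$, there are no $b$-reducts.) The \emph{reducts for} a hard letter $a$ are the $b$-reducts, where $b$ ranges over the usable preimages of $a$. Such a $b$ is not harmless, so these reducts have fewer quantifiers than $F$.

The set $F^\pi$ consists of the following patterns.
\begin{enumerate}
\item $\pt(a,L,R)$, where $L,R$ are sets of free variables of $F$, and for each preimage $b$ of $a$ there is $\pt(b,L',R')\in F$ with $L'\subseteq L$ and $R'\subseteq R$.
\item $\mass(a)$, where for each preimage $b$ of $a$ there is a $b$-pure pattern in $F$.
\item $\exists Z(a;\psi_1,\ldots,\psi_k)$, where $a$ is hard and the list consists of one member of $E^\pi$ for each reduct $E$ for~$a$.
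\end{enumerate}

\noindent($\Rightarrow$) Let $v$ be a relabelling that avoids $F$. Clearly no pattern of the first kind holds in $u$. If $\mass(a)$ holds in $u$, then some preimage $b$ of $a$ labels a fat set in $v$. By Lemma~\ref{lem:pure}, $F$ has no $b$-pure member, so $\mass(a)\notin F^\pi$.

Suppose that a pattern of the third kind has a witness $Z$ in $u$. After shrinking $Z$, some preimage $b$ of $a$ is comeagre in $Z$ with respect to $v$. Some two-sided limit of $Z$ then has label $b$, and so $b$ is usable. By (P3), there is a portion $Z\cap U$ where each $\varphi_i$ from each member $\exists Z(b;\varphi_1,\ldots,\varphi_m)$ of $F$ holds in all portions or in none. The closure of $Z\cap U$ is not a witness for any of these members. Hence $v$ avoids some $b$-reduct $E$ in $Z\cap U$. Take a compact subset of $Z\cap U$ that contains a portion of $Z$. By the induction hypothesis, $u$ avoids $E^\pi$ in this subset. This is a contradiction, since a member of $E^\pi$ holds in every portion of $Z$.

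\noindent($\Leftarrow$) Assume that $u$ avoids $F^\pi$. Let $\mathcal I$ be the family of compact subsets of $K$ on which $u$ has a relabelling that avoids $F$. Singletons are in $\mathcal I$, because no pattern of the first kind holds. Consider a compact set of positive measure with a constant label $a$. As $\mass(a)\notin F^\pi$, Lemma~\ref{lem:pure} gives a constant relabelling of this set that avoids $F$. By regularity of the measure, countably many members of $\mathcal I$ cover almost all of $K$.

We claim that countably many members of $\mathcal I$ also cover the positions with hard letters. Suppose not, and let $H$ be the $G_\delta$ set from Theorem~\ref{thm:solecki}. After removing the portions of $H$ with rational endpoints that can be covered, we may assume that $H$ is nonempty and no portion of it can be covered. Let $Z$ be its closure. No member of $\mathcal I$ contains a portion of $Z$, and in particular $Z$ is perfect. Since $H$ is comeagre in $Z$, after shrinking $Z$ some hard letter $a$ is comeagre in it.

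Let $E$ be a reduct for $a$, and let $K'\subseteq Z$ be a compact set that contains a portion of $Z$. A relabelling of $K'$ that avoids $E$ would also avoid $F$. Indeed, a witness $W\subseteq K'$ for $\exists Z(b;\varphi_1,\ldots,\varphi_m)$ makes every $\varphi_i$ true in $K'$, and by (P1) this remains so when the variable denotes $Z$ instead of $W$. As $K'\notin\mathcal I$, the induction hypothesis shows that some member of $E^\pi$ holds in $K'$. So in each portion of $Z$ some member of $E^\pi$ holds. By (P3), we can shrink $Z$ so that, for each $E$, one member of $E^\pi$ holds in all portions. Now $Z$ witnesses a pattern of the third kind. This contradiction proves the claim.

Take $K_1,K_2,\ldots\in\mathcal I$ which cover all positions with hard letters and almost all of $K$. On $K_i\setminus\bigcup_{j<i}K_j$ use a relabelling of $K_i$ that avoids $F$, and on the rest use harmless letters. The result avoids $F$ by Lemma~\ref{lem:glue}.
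\end{proof}

\section{Realising patterns}\label{sec:realise}

We have to make patterns true without making other patterns true by accident. For this we use models, which satisfy a pattern and only those patterns that follow from it.

\subsection{Models}

Let $Z_1\supseteq\cdots\supseteq Z_j$ be perfect sets. A point of $Z_j$ has \emph{flags} $(l,r)$ if it is a left limit of exactly $l$ of these sets and a right limit of exactly $r$ of them.

\begin{definition}[Models]\label{def:model}
Let $\varphi$ be a subpattern of a normal pattern, lying below $j$ quantifiers. Let $Z_1\supseteq\cdots\supseteq Z_j$ be perfect sets in the domain of a word. A compact subset $P$ of $Z_j$ (of the domain, if $j=0$) is a \emph{model} of $\varphi$ in the following cases.
\begin{itemize}
\item $\varphi=\pt(a,l,r)$, and $P$ is one point with label $a$ and flags $(l,r)$.
\item $\varphi=\mass(a)$, and $P$ is a fat Cantor set labelled by $a$.
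\item $\varphi=\exists Z(a;\varphi_1,\ldots,\varphi_m)$, and $P$ is a perfect set with a countable family of pairwise disjoint nowhere dense subsets, called its \emph{parts}, as follows. Each part is a model of some $\varphi_i$, relative to $Z_1,\ldots,Z_j,P$. For each $i$, every portion of $P$ contains a part that is a model of $\varphi_i$. The rest of $P$ is null and labelled by $a$.
\end{itemize}
\end{definition}

We regard the parts, the parts of parts, and so on, as belonging to the model. By induction, a pattern holds in each of its models, and a compact portion of a model is again a model. The next two lemmas are proved by Cantor schemes, in Appendices~\ref{app:exist} and~\ref{app:embed}.

\begin{lemma}\label{lem:exist}
Every normal pattern has a model, in some word, that contains no interval. If the pattern begins with a quantifier and $l,r\ge1$ in all its point patterns, then it also has a model with domain $[0,1]$.
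\end{lemma}

\begin{lemma}\label{lem:embed}
Let $P$ be a model of a normal pattern $s$ that contains no interval. Let $u$ be a word on an open interval in which $s$ holds. Then some increasing continuous map preserves labels and sends $P$, with its parts at all depths, to a model of $s$ in $u$.
\end{lemma}

The map need not preserve the measure. This does no harm, because of the following lemma.

\begin{lemma}\label{lem:models}
Let $s,t$ be normal patterns. Either $t$ holds in every portion of every model of $s$, or it holds in no model of $s$. One can decide which is the case.
\end{lemma}
\begin{proof}
We prove this by induction for all subpatterns $\varphi$ of $s$, and for all patterns $t$ whose free variables are among $Z_1,\ldots,Z_j$. In a model of $\pt(a,l,r)$, the true patterns are the point patterns with letter $a$ that ask for at most the flags $(l,r)$. For $\mass(a)$ use Lemma~\ref{lem:pure}.

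Let $P$ be a model of $\exists Z(a;\varphi_1,\ldots,\varphi_m)$. We allow $t$ to use also the variable $Z$, which denotes $P$, and we do an inner induction on the depth of $t$. We claim that $t$ holds in a given portion of $P$ if and only if
\begin{itemize}
\item $t$ holds in the models of some $\varphi_i$; or
\item $t$ is a point pattern with letter $a$; or
\item $t=\exists Y(a;t_1,\ldots,t_k)$, and each $t_i$ holds in $P$ after $Y$ is replaced by $Z$.
\end{itemize}
By the two induction hypotheses, these conditions are decidable and do not depend on $P$ or on the portion. They are necessary by Lemma~\ref{lem:glue} and (P1). The first is sufficient because every portion contains a model of $\varphi_i$. The second is sufficient because every portion contains a two-sided limit of $P$ with label $a$. In the third case each $t_i$ holds in all portions of $P$, so the closure of a smaller portion is a witness by (P2).
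\end{proof}

For a pattern $s$ over $\Gamma$, define $\pi(s)$ as follows. Replace each $\mass(b)$ where $b$ is new by $\exists Z(b;)$, which has an empty list, and then apply $\pi$ to all letters. If $s$ is normal, then so is $\pi(s)$.

\begin{lemma}\label{lem:lift}
Let $s$ be a normal pattern over $\Gamma$.
\begin{itemize}
\item[(a)] If $s$ holds in a lift of $u$, then $\pi(s)$ holds in $u$.
\item[(b)] Let $P$ be a model of $s$ that contains no interval, and let $\pi(s)$ hold in a word $u$ on an open interval. Then the restriction of $u$ to some compact set has a lift which is a model of $s$, and which is isomorphic to $P$ as a labelled order with parts.
\end{itemize}
\end{lemma}
\begin{proof}
Item (a) is an induction on subpatterns, where for new letters we use that a set of positive measure contains a perfect set.

For (b), erase the measure on the new letters of $P$ and project the labels. This gives a model of $\pi(s)$, which we embed into $u$ by Lemma~\ref{lem:embed}. Copy the original labels to the image. The measure of $u$ on the image is concentrated on the models of patterns $\mass(b)$ with $b$ old, so the new letters occupy a null set. It remains to add an atomless measure of full support on each set that should be a model of $\mass(b)$ with $b$ new.
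\end{proof}

\subsection{Candidates for profiles}

Fix $\pi$, $G$ and $n$ as in Theorem~\ref{thm:transfer}. A \emph{candidate} is a pair $(b,S)$, where $b\in\Gamma$ and $S$ is a set of normal patterns over $\Gamma\cup G$ of depth at most $n$, in which gap letters appear only in point patterns. A contraction has countably many gap positions, so its profile is a candidate. For a candidate with $S=\set{s_1,\ldots,s_m}$, let
\[
s^*=\exists Z(b;s_1^+,\ldots,s_m^+),
\]
where $s_i^+$ is obtained from $s_i$ by adding $Z$ to the sets $L$ and $R$ of every point pattern. This is a normal pattern. It holds in every $n$-uniform word with profile $(b,S)$, with any nondegenerate compact subinterval as a witness.

Call the candidate \emph{consistent} if $S$ contains all normal patterns of depth at most $n$ that hold in the models of $s^*$. This is decidable by Lemma~\ref{lem:models}. The profile of an $n$-uniform contraction is consistent, since the contraction contains a model of $s^*$ by Lemmas~\ref{lem:exist} and~\ref{lem:embed}.

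For a consistent candidate, fix a model $M$ of $s^*$ with domain $[0,1]$. Each $s_i$ holds in every portion of $M$, because $s_i^+$ does. Hence the restriction of $M$ to $(0,1)$ is $n$-uniform with profile $(b,S)$.

\subsection{Lifts}

We first treat the consistent candidates that mention no gap letter. A contraction with such a profile collapses nothing, so it is a lift. Let $F$ consist of the normal patterns over $\Gamma$ of depth at most $n$ that are not in $S$, and of the patterns $\mass(b')$ for all new letters $b'$.

\begin{lemma}\label{lem:nogap}
Let $u$ be an $N$-uniform word with comeagre letter $c$, where $N\ge n+1$. Then $u$ has an $n$-uniform lift with profile $(b,S)$ if and only if $\pi(b)=c$, the pattern $\pi(s)$ holds in $u$ for each $s\in S$, and $u$ avoids $F^\pi$.
\end{lemma}
\begin{proof}
($\Rightarrow$) The first condition is clear, and the second is Lemma~\ref{lem:lift}(a). The labels of the lift, together with the measure of $u$, form a relabelling which avoids $F$ by (P1). By Lemma~\ref{lem:avoid}, $u$ avoids $F^\pi$ in every compact set, and hence in its whole domain.

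\noindent($\Leftarrow$) The measure of $u$ is atomless, so it is concentrated on a meagre set. Choose compact nowhere dense sets $K_1,K_2,\ldots$ which cover almost all positions and all positions with a label other than $c$. By Lemma~\ref{lem:avoid}, each $K_i$ has a relabelling that avoids $F$. This relabelling is a lift, because its new letters occupy a null set.

Enumerate the pairs $(s,U)$, where $s\in S$ and $U$ is an open subinterval with rational endpoints. For the $i$th pair, choose a compact nowhere dense set $P_i\subseteq U$ with a lift that is a model of $s$, so that $P_i$ is disjoint from the earlier sets in the sequence
\[
P_1,K_1,P_2,K_2,\ldots
\]
This is possible by Lemma~\ref{lem:lift}(b), since the earlier sets miss a subinterval of $U$, and $\pi(s)$ holds there by uniformity. Define a lift $v$ of $u$ as follows. On each set in the sequence, minus the earlier ones, use the lift chosen for that set. Label the rest by $b$. Then $b$ is comeagre in $v$, and each $s\in S$ holds in every open subinterval.

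It remains to show that every normal pattern $t$ of depth at most $n$ which holds in $v$ belongs to $S$. We use induction on the depth of $t$, and Lemma~\ref{lem:glue}. If $t$ holds in the relabelling of some $K_i$, then $t\notin F$ and we are done. In the other cases we show that $t$ holds in $M$, which is enough by consistency.

If $t$ holds in the lift of $P_i$, then it holds in all models of some $s\in S$, and $M$ contains such a model by Lemma~\ref{lem:embed}. If $t=\pt(b,0,0)$, then it clearly holds in $M$. Finally, let $t=\exists Z(b;t_1,\ldots,t_k)$. Deleting $Z$ from the point patterns of $t_i$ gives a normal pattern of smaller depth, which holds in $v$. By the induction hypothesis it is in $S$, so it holds in every portion of $M$. Therefore a compact subinterval of $(0,1)$ witnesses $t$ in $M$.
\end{proof}

\subsection{Gaps}

Now let $(b,S)$ be a consistent candidate that mentions a gap letter. This letter is then dense in $M$. For each $g\in G$, add to $\Gamma$ two old letters $g^-$ and $g^+$, which project to the left and right end of $g$. Define a normal pattern $\hat s$ by modifying $s^*$. Each point pattern $\pt(g,l,r)$ with $g\in G$ is removed. In its place, $\pt(g^-,l,0)$ is added to the list of the $l$th quantifier above it, and $\pt(g^+,0,r)$ is added to the list of the $r$th quantifier above it, counting from the outermost. This makes sense because $l,r\ge1$.

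\begin{lemma}\label{lem:gap}
Let $u$ be an $N$-uniform word, where $N\ge n+2$. Then $u$ has an $n$-uniform contraction with profile $(b,S)$ if and only if $\pi(\hat s)$ holds in $u$.
\end{lemma}
\begin{proof}
Let $v$ be a word on an interval with countably many gap positions. Its \emph{expansion} $\hat v$ is obtained by splitting each position with a gap letter $g$ into two consecutive positions, labelled $g^-$ and $g^+$. We identify $\hat v$ with a word on a relatively closed subset of an interval. For a perfect set $Z$ in $v$, let $\hat Z$ consist of
\begin{itemize}
\item the positions of $Z$ that were not split;
\item the left copies of those split positions that are left limits of $Z$;
\item the right copies of those split positions that are right limits of $Z$.
\end{itemize}
This is the preimage of $Z$ without its isolated points. It is perfect, and it depends monotonically on $Z$. It differs from $Z$ in countably many points, so it has the same comeagre letter and the same measure. Each of its portions contains the preimage in $\hat Z$ of a portion of $Z$. A position that was not split is a left or right limit of $\hat Z$ exactly when it is such a limit of $Z$. A left copy in $\hat Z$ is a left limit of $\hat Z$ and not a right limit, and symmetrically for right copies.

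\noindent($\Rightarrow$) Let $v$ be a contraction with profile $(b,S)$, so that $s^*$ holds in $v$. Replacing each witness $Z$ by $\hat Z$ shows that $\hat s$ holds in $\hat v$. For a moved pattern $\pt(g^-,l,0)$, observe that every portion of a witness $Z_l$ of the $l$th quantifier contains, inside deeper witnesses, a left limit of $Z_l$ with label $g$. The case of $g^+$ is symmetric. The word $\hat v$ is a lift of the restriction of $u$ to the complement of the interiors of the collapsed intervals. So $\pi(\hat s)$ holds in $u$ by Lemma~\ref{lem:lift}(a).

\noindent($\Leftarrow$) Let $\hat M$ be the result of applying the operation $Z\mapsto\hat Z$ to the domain of $M$. It is a Cantor set, and its gaps are exactly the pairs of copies of split positions. It is also a model of $\hat s$. To see this, replace every perfect part $Z$, at every depth, by $\hat Z$, and keep the one-point parts that were not split. Consider a split position, which is a model of $\pt(g,l,r)$ relative to $Z_1\supseteq\cdots\supseteq Z_j$. Its left copy lies in exactly the first $l$ of the sets $\hat Z_i$, and has flags $(l,0)$. We make it a part of $\hat Z_l$. Its right copy becomes a part of $\hat Z_r$ in the same way. These new parts are dense, by the observation in the previous paragraph.

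By uniformity and Lemma~\ref{lem:lift}(b), every open subinterval of $u$ contains a compact set with a lift that is a model of $\hat s$ isomorphic to $\hat M$. Collapsing the gaps of this set gives a copy of $M$. Its measure may be different, but it is still a model of $s^*$. By Lemma~\ref{lem:models} and consistency, all its open subintervals are $n$-uniform with profile $(b,S)$.

Take such compact sets in a $\mathbb Z$-indexed sequence of disjoint subintervals that converges to both ends of the domain. Fix a gap letter $g$ that occurs in $M$. From each set, keep a segment that begins with a position labelled $g^+$ and ends with one labelled $g^-$. Collapse the gaps inside the segments, and collapse each interval between consecutive segments to a position with label $g$. This is a contraction of $u$. Outside a discrete set of positions labelled $g$, it consists of open intervals with profile $(b,S)$. The discrete set can only contribute the pattern $\pt(g,0,0)$, which is in $S$. So the contraction is $n$-uniform with profile $(b,S)$.
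\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Compute the finitely many consistent candidates. Choose $N\ge n+2$ so that it bounds the depths of the patterns in all the sets $F^\pi$. Then the conditions in Lemmas~\ref{lem:nogap} and~\ref{lem:gap} can be read off the $N$-profile $\Pi$ of $u$. Let $T(\Pi)$ be the set of consistent candidates that satisfy their condition.
\end{proof}

\section{Reducing the logic to profiles}\label{sec:reduce}

This section follows the composition method of Shelah~\cite{shelah}. All words in it have intervals as domains, possibly with just one point.

For an alphabet $\Sigma$, let $\Sigma'=\Sigma\times\set{0,1}^3$. It projects to $\Sigma$, and the new letters are those whose first bit is~$1$. The \emph{$0$-type} of a word over $\Sigma$ records which letters occur, which letters have positive measure, and for which pairs $(a,a')$ some $a$ occurs before some $a'$. The \emph{$(k+1)$-type} is the set of $k$-types of all lifts to $\Sigma'$. The $k$-types lie in a computable finite set of \emph{formal} $k$-types, obtained by iterating the powerset.

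Let $u_0$ be the word on $(0,1)$ which has Lebesgue measure, label $d$ on $D$, and label $c$ elsewhere. The next lemma is a routine coding, given in Appendix~\ref{app:code}.

\begin{lemma}\label{lem:code}
The truth of a sentence with fewer than $k$ quantifiers can be computed from the $k$-type of $u_0$.
\end{lemma}

The type of a concatenation is a computable function $\sigma\rho$ of the types $\sigma$ and $\rho$ of the factors. Likewise, the type of an $\omega$-indexed concatenation of words of type $\rho$ is a computable function $\rho^\omega$ of $\rho$, and symmetrically we have $\rho^{\omega^*}$. This is clear for $0$-types. Since lifts of the factors can be chosen independently, for $(k+1)$-types we have
\begin{align*}
\tau_1\tau_2&=\set{\sigma\rho:\sigma\in\tau_1,\ \rho\in\tau_2},\\
\tau^\omega&=\set{\sigma\rho^\omega:\sigma,\rho\in\tau^+}.
\end{align*}
Here $\tau^+$ is the set of nonempty finite products of members of $\tau$, and the second equality uses Ramsey's theorem.

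A \emph{$k$-alphabet} over $\Sigma$ is a finite alphabet in which each letter has a \emph{value}. The value is either a letter of $\Sigma$ or a formal $k$-type over $\Sigma$. Letters of the second kind are called \emph{compound}. A word over a $k$-alphabet is \emph{proper} if it has countably many positions with compound letters, and the value at each of them is the type of a word on a nondegenerate compact interval. A \emph{flattening} of a proper word is obtained by replacing each of these positions by such a word, and each of the other labels by its value.

From a $(k+1)$-alphabet $\Delta$ over $\Sigma$ we get a $k$-alphabet $\Gamma$ over $\Sigma'$, with a projection $\pi\colon\Gamma\to\Delta$. A letter whose value is $a\in\Sigma$ has one preimage for each $a'\in\set a\times\set{0,1}^3$. This preimage has value $a'$, and it is new if $a'$ is. A compound letter with value $\tau$ has one old preimage with value $\sigma$ for each $\sigma\in\tau$.

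All flattenings of a proper word $u$ over a $k$-alphabet have the same $k$-type, which we denote by $\val_k(u)$, and
\begin{equation}\label{eq:val}
\val_{k+1}(u)=\set{\val_k(v):v\text{ is a lift of }u}.
\end{equation}
This follows by induction on $k$, the case $k=0$ being clear. Indeed, fix a flattening $w$ of $u$. Each lift of $w$ is a flattening of a lift of $u$, and each lift of $u$ has a flattening that is a lift of $w$.

\begin{proposition}\label{pro:val}
Given $k$ and a $k$-alphabet, one can compute a number $N$ and a function that maps the $N$-profile of every proper $N$-uniform word $u$ to $\val_k(u)$.
\end{proposition}
\begin{proof}
We use induction on $k$. For $k=0$ take $N=0$. The profile tells us which letters occur and which have positive measure, and every letter that occurs is dense. This determines the $0$-type of a flattening.

Consider a $(k+1)$-alphabet $\Delta$, and let $\pi\colon\Gamma\to\Delta$ be as above. For $p\in\Gamma$, let $[p]$ be the value of $p$ if $p$ is compound, and otherwise the $k$-type of the one-point word labelled by its value. Let $G$ be the set of triples $(p,\sigma,q)$, where $p,q\in\Gamma$ and $\sigma$ is a formal $k$-type. Such a triple is a gap letter with ends $\pi(p)$ and $\pi(q)$, and a compound letter with value $[p]\sigma[q]$. The induction hypothesis for $\Gamma\cup G$ gives a number $n$ and a function $f$. Theorem~\ref{thm:transfer} then gives $N$ and $T$.

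Let $u$ be proper and $N$-uniform, with profile $\Pi$. Define $\RR$ to be the least set of formal $k$-types that is closed under two rules.
\begin{itemize}
\item[(R1)] If $\sigma,\rho\in\RR$ and $\pi(p)$ occurs in $u$, then $\RR$ contains $\sigma[p]\rho$, $\ \sigma([p]\rho)^\omega$ and $(\rho[p])^{\omega^*}\sigma$.
\item[(R2)] If $(b,S)\in T(\Pi)$, and $\sigma\in\RR$ for all gap letters $(p,\sigma,q)$ mentioned in $S$, then $f(b,S)\in\RR$.
\end{itemize}
This set is computable from $\Pi$. By~\eqref{eq:val}, it is enough to prove that, for every open subinterval $I$ of the domain,
\[
\RR=\set{\val_k(v):v\text{ is a lift of }u|_I}.
\]

\noindent($\subseteq$) We use induction on the generation of $\RR$, for all $I$ at once. Rule (R1) is sound because the letters that occur in $u$ are dense. For (R2), the word $u|_I$ has profile $\Pi$, so it has an $n$-uniform contraction $v$ with profile $(b,S)$. Suppose that $[x,y]$ was collapsed to the letter $(p,\sigma,q)$. Label $x$ by $p$ and $y$ by $q$, and on $(x,y)$ use a lift with value $\sigma$, which exists by the induction hypothesis. Doing this for all collapsed intervals gives a lift of $u|_I$ whose flattenings are flattenings of $v$. Its value is $\val_k(v)=f(b,S)$.

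\noindent($\supseteq$) Let $v$ be a lift of $u|_I$. Call an open subinterval \emph{good} if $\val_k$ of the restriction of $v$ to it is in $\RR$. Write $x\sim y$ if all open intervals between $x$ and $y$ are good. By (R1), this is an equivalence relation on $I$ whose classes are intervals.

Every open interval $(x,y)$ contained in a class is good. To see this, take $z<y_1<y_2<\cdots$ in $(x,y)$ converging to $y$. Colour each pair $i<j$ by the label of $y_i$ and the value of $(y_i,y_j)$. By Ramsey's theorem, the value of $(z,y)$ has the form $\sigma([p]\rho)^\omega$ with $\sigma,\rho\in\RR$. The interval $(x,z)$ is treated symmetrically, and (R1) combines the two. It follows that the classes are closed in $I$, and that $I$ is good if there is only one class.

Suppose that there are two classes. The open interval between them is nonempty, and it is a union of compact classes. Collapse each nondegenerate class $[x,y]$ in it to the gap letter $(v(x),\sigma,v(y))$, where $\sigma\in\RR$ is the value of $(x,y)$. By (P3), the resulting word is $n$-uniform on some open interval $J$. Its restriction to any open subinterval of $J$ is a proper $n$-uniform contraction of a restriction of $u$. By (R2), the preimage of such a subinterval is good.

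Now take $x<y$ in different classes in the preimage of $J$. The interval $(x,y)$ consists of the preimage of an open subinterval of $J$, at most two points, and at most two open intervals inside classes. So it is good by (R1). Hence the whole preimage of $J$ lies in one class, which is impossible because $J$ has more than one point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In every open subinterval of $u_0$, a normal pattern holds if and only if the letter $d$ appears in it only in point patterns. This is necessary because $D$ is countable, and it is sufficient because we can use intervals as witnesses. So $u_0$ is $N$-uniform for every $N$, and its profiles are computable. Proposition~\ref{pro:val}, applied to an alphabet without compound letters, computes its $k$-type. We conclude by Lemma~\ref{lem:code}.
\end{proof}

\section{Conclusions}

The obvious ways of strengthening the logic lead to undecidability. For the ancestor order this is shown in~\cite{bks}, and for quantification over arbitrary sets in~\cite{shelah,gs}. If the Lebesgue measures of two sets could be compared, then one could say that a finite set is equally spaced and define addition on it, which together with set quantifiers gives undecidability.

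Which other notions of smallness can be added? Lemma~\ref{lem:avoid} uses the fact that a measure is concentrated on countably many compact sets of constant label. This argument is not available for Hausdorff measures of dimension below one, which are not $\sigma$-finite. We do not know whether their null sets can be added to the logic.

\begin{thebibliography}{99}

\bibitem{berthon} R.~Berthon, E.~Filiot, S.~Guha, B.~Maubert, A.~Murano, L.~Pinault, J.-F.~Raskin, and S.~Rubin. Monadic second-order logic with path-measure quantifier is undecidable. arXiv:1901.04349, 2019.

\bibitem{thin} M.~Boja\'nczyk. Thin MSO with a probabilistic path quantifier. In \emph{ICALP}, 2016.

\bibitem{bcmp} M.~Boja\'nczyk, A.~Casares, S.~Manthe, and P.~Parys. Automata for MSO over infinite trees with quantification over Borel sets of branches. arXiv:2611.10136, 2026.

\bibitem{zero} M.~Boja\'nczyk, H.~Gimbert, and E.~Kelmendi. Emptiness of zero automata is decidable. In \emph{ICALP}, 2017.

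\bibitem{bks} M.~Boja\'nczyk, E.~Kelmendi, and M.~Skrzypczak. MSO+$\nabla$ is undecidable. In \emph{LICS}, 2019. arXiv:1901.06900.

\bibitem{bksz} M.~Boja\'nczyk, E.~Kelmendi, R.~Stefa\'nski, and G.~Zetzsche. Extensions of $\omega$-regular languages. In \emph{LICS}, 2020. arXiv:2002.09393.

\bibitem{gs} Y.~Gurevich and S.~Shelah. Monadic theory of order and topology in ZFC. \emph{Annals of Mathematical Logic}, 23:179--198, 1982.

\bibitem{kechris} A.~S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{knps} D.~Kuperberg, D.~Niwi\'nski, P.~Parys, and M.~Skrzypczak. Generalised quantifiers based on Rabin-Mostowski index. arXiv:2601.04739, 2026.

\bibitem{ls} D.~Lehmann and S.~Shelah. Reasoning with time and chance. \emph{Information and Control}, 53(3):165--198, 1982.

\bibitem{manthe} S.~Manthe. The Borel monadic theory of order is decidable. arXiv:2410.00887, 2024.

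\bibitem{mm} H.~Michalewski and M.~Mio. Measure quantifier in monadic second order logic. In \emph{LFCS}, pages 267--282, 2016.

\bibitem{nps} D.~Niwi\'nski, P.~Parys, and M.~Skrzypczak. The probabilistic Rabin tree theorem. In \emph{LICS}, 2023.

\bibitem{rabin} M.~O. Rabin. Decidability of second-order theories and automata on infinite trees. \emph{Transactions of the AMS}, 141:1--35, 1969.

\bibitem{selivanov} V.~L. Selivanov. Hierarchies of $\Delta^0_2$-measurable $k$-partitions. \emph{Mathematical Logic Quarterly}, 53:446--461, 2007.

\bibitem{shelah} S.~Shelah. The monadic theory of order. \emph{Annals of Mathematics}, 102:379--419, 1975.

\bibitem{solecki} S.~Solecki. Covering analytic sets by families of closed sets. \emph{Journal of Symbolic Logic}, 59(3):1022--1031, 1994.

\bibitem{vardi} M.~Y. Vardi. Automatic verification of probabilistic concurrent finite state programs. In \emph{FOCS}, pages 327--338, 1985.

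\bibitem{zielonka} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theoretical Computer Science}, 200:135--183, 1998.

\end{thebibliography}

\appendix

\subsection{Proof of Lemma~\ref{lem:exist}}\label{app:exist}

Patterns without quantifiers obviously have models. For the others, let $e=0$ and let $Z_1$ be a Cantor set in the first statement of the lemma. In the second statement, let $e=1$ and $Z_1=[0,1]$. Call a chain $Z_1\supseteq\cdots\supseteq Z_j$ \emph{rich} if, for each $i$ with $e\le i\le j$, the points with flags $(j,i)$ are dense in $Z_j$, and so are the points with flags $(i,j)$. The chain that consists of $Z_1$ alone is rich.

We claim that, for a rich chain, every portion of $Z_j$ contains a Cantor set $Z_{j+1}$ which is nowhere dense in $Z_j$ and extends the chain to a rich one. We build a Cantor scheme of intervals $[x,y]$, where $x$ is a right limit and $y$ is a left limit of $Z_j$. The first interval is chosen inside the given portion. An interval $[x,y]$ has two children $[x,y']$ and $[x',y]$, each of at most a third of its length, such that $(y',x')$ meets $Z_j$. We choose $y'$ with flags $(j,i)$ and $x'$ with flags $(i,j)$, where $i$ cycles through $e,\ldots,j$ as the level of the scheme grows. This is possible by richness.

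The limit set $Z_{j+1}$ is a Cantor subset of $Z_j$. It is nowhere dense in $Z_j$, because its gaps meet $Z_j$. In the extended chain, $y'$ has flags $(j+1,i)$ and $x'$ has flags $(i,j+1)$. The two-sided limits of $Z_{j+1}$ have flags $(j+1,j+1)$. This proves the claim.

We now build the model from the top down. Suppose that $Z_j$ ends a rich chain and is to become a model of $\exists Z(a;\varphi_1,\ldots,\varphi_m)$. Enumerate the pairs that consist of a pattern $\varphi_i$ and a portion of $Z_j$ with rational endpoints. For each pair, choose a part in that portion, disjoint from the finitely many earlier parts. For a point pattern, take a point with the required flags and label it accordingly. For $\mass(a')$, take a Cantor set from the claim, label it by $a'$, and give it an atomless measure of full support. For a pattern that begins with a quantifier, take a Cantor set from the claim and continue recursively. Label the rest of $Z_j$ by $a$. The measure of the model is a weighted sum of the countably many chosen measures.\hfill$\square$

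\subsection{Proof of Lemma~\ref{lem:embed}}\label{app:embed}

We prove a stronger statement by induction on a subpattern $\varphi$ of $s$. Let $P$ be a model of $\varphi$, relative to $Z_1\supseteq\cdots\supseteq Z_j$, that contains no interval. Let $W_1\supseteq\cdots\supseteq W_j$ be perfect subsets of the domain $W_0$ of $u$. Suppose that $\varphi$ holds in a portion $W_j\cap U$, with the variables denoting $W_1,\ldots,W_j$. We claim that there is an increasing continuous map $h\colon P\to W_j\cap U$ which preserves labels and satisfies:
\begin{itemize}
\item[(i)] if $x$ is a left (right) limit of $Z_i$, then $h(x)$ is a left (right) limit of $W_i$;
\item[(ii)] every gap of $h(P)$, i.e.\ every bounded component of its complement, meets $W_j$;
\item[(iii)] the models of mass patterns in $P$, at all depths, have fat images, and the remaining points of $P$ have a null image.
\end{itemize}
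For $\varphi=s$ this gives the lemma. Indeed, the conditions in Definition~\ref{def:model} that do not involve the measure are preserved by increasing homeomorphisms, and the others follow from (iii).

If $\varphi$ is a point pattern, send $P$ to a point that satisfies it. If $\varphi=\mass(a)$, choose a fat Cantor set in $W_j\cap U$ that consists of two-sided limits of $W_j$ with label $a$. Let $h$ be an order isomorphism onto this set. Conditions (i) and (ii) hold because its points are two-sided limits.

Let $\varphi=\exists Z(a;\varphi_1,\ldots,\varphi_m)$, with a witness $W\subseteq W_j\cap U$. Let $P_1,P_2,\ldots$ be the parts of $P$, with $P_k=\emptyset$ for all $k$ if $m=0$. An atomless measure vanishes on some comeagre subset of $W$. So there are dense relatively open sets $O_1,O_2,\ldots\subseteq W$ whose intersection is null and consists of two-sided limits of $W$ with label $a$.

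\emph{The construction.} A \emph{block} is a compact portion of $P$. After stage $k$, the map $h$ is defined on $P_1\cup\cdots\cup P_k$, and the remainder of $P$ is partitioned into blocks. Each block $B$ has an open interval $U_B$ that meets $W$. We begin with the single block $P$ and the interval $U$.

At stage $k$ we process each block $B$. Let $Q=P_k\cap B$. If $Q$ is nonempty, then it is a model of some $\varphi_i$. Choose a subinterval of $U_B$ that meets $W$ and leaves points of $W\cap U_B$ on both sides. Map $Q$ into this subinterval by the induction hypothesis, with $Z_{j+1}=P$ and $W_{j+1}=W$. Each component $C$ of $\mathbb R\setminus Q$ now corresponds to a component $C'$ of $U_B\setminus h(Q)$, and $C'$ meets $W$ by (ii).

Cut $B\cap C$ into consecutive blocks of diameter at most $1/k$ that can accumulate only at the ends of $C$. This is possible because $P$ contains no interval. If the blocks accumulate at an end $x\in Q$, then $x$ is a limit of $P$ from that side. By (i), $h(x)$ is a limit of $W$ from the same side. Since $W$ is perfect, we can therefore choose intervals for the new blocks so that:
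\begin{itemize}
\item their closures are disjoint, lie in $C'$, and are ordered like the blocks;
\item each of them meets $W$ and has length at most $1/k$, and its closure meets $W$ only inside $O_k$;
\item they accumulate at $h(x)$ whenever the blocks accumulate at $x$;
\item points of $W$ are left between consecutive intervals, and between an end of $C'$ and the first or last interval, if there is one.
\end{itemize}
A point in the rest of $P$ lies in a decreasing sequence of blocks. We map it to the unique common point of the closures of their intervals. This point belongs to all the sets $O_k$.

\emph{Verification.} The map preserves labels. Any two points of $P$ cease to share a block at some stage, and at that stage their images are put in the correct order. So $h$ is increasing. If the two points are the ends of a gap of $P$, then at the same stage a point of $W$ is left between their images. This gives (ii).

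The map is continuous at points of the rest, because blocks are neighbourhoods and their intervals become short. Let $x\in Q$ be a right limit of $P$, the case of left limits being symmetric. If $x$ is a right limit of $Q$, then continuity from the right follows from continuity on $Q$ and monotonicity. Otherwise blocks accumulate at $x$ from the right, and their intervals accumulate at $h(x)$.

Condition (i) holds on the parts by the induction hypothesis. It holds on the rest, whose image consists of two-sided limits of $W$. This image is also null. Finally, each compact part $P_k$ meets only finitely many blocks at stage $k$, and a finite union of fat sets is fat. So (iii) follows from the induction hypothesis.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:code}}\label{app:code}

Let $u$ be a word on $(0,1)$ with measure $\mu$. We identify a set of letters with the set of positions that it labels. A set variable is coded by a set of letters, and a point variable by a set of letters that labels exactly one position. A measure variable $\nu$ is coded by two sets of letters $A$ and $B$, where $B$ labels countably many positions, and the meaning is
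\[
\nu(Y)=0\iff\mu(Y\cap A)=0\ \text{ and }\ Y\cap B=\emptyset .
\]
Every such pair codes a finite measure, up to equality of null sets. The word $u_0$ codes the constants $D$ and $\lambda$.

We show by induction that the truth of a formula with fewer than $k$ quantifiers can be computed from the $k$-type and the coding of its free variables. The $0$-type can be read off the $k$-type: take the type of any lift, recursively read off its $0$-type, and project. The $0$-type decides the atomic formulas, and it tells us whether a set of letters labels exactly one position. Boolean connectives are immediate.

A quantifier over sets or points ranges over the lifts in which no new letter occurs, with the second bit marking the quantified object.

For a quantifier over measures, consider any finite Borel measure $\nu$. By Lebesgue decomposition, it is the sum of an atomic measure, a measure with a density $g$ with respect to $\mu$, and an atomless measure $\nu_s$ concentrated on a $\mu$-null Borel set $E$. Take the lift with measure $\mu+\nu_s$, in which the three bits mark
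\[
E,\qquad A=E\cup\set{x:g(x)>0},\qquad B=\text{atoms of }\nu .
\]
This lift codes $\nu$. It still codes the earlier measure variables, once their sets $A$ are restricted to old letters. Conversely, every lift in which the third bit marks a countable set codes some measure, and codes the earlier variables in the same way.

It remains to recognise countability from types. An uncountable Borel set contains uncountably many disjoint Cantor sets. One of them is null, and it carries a nonzero atomless measure. So a set of letters labels countably many positions if and only if no further lift gives positive measure to a new letter above it. This can be read off the $k$-type for every $k\ge1$.\hfill$\square$

\end{document}
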